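\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\dd}{\ensuremath{\mathit{DD}}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rest}{{\ast}}

\title{On the Incompatibility of Kelly-Strategyproofness,\\ Efficiency, and Anonymity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set-valued social choice function (SCF) is Kelly-strategyproof if no voter can misreport her preferences so that every new winner is at least as good for her as every old winner, with at least one strict comparison. This axiom is compatible with anonymity and Pareto-optimality even when preferences contain ties. Brandt, Bullinger, and Lederer asked whether this remains true when Pareto-optimality is strengthened to \sd-efficiency, which requires that no lottery over the winners is stochastically dominated. We answer this question in the negative. For at least seven alternatives, we prove that \emph{(i)} no anonymous SCF for eight or more voters is \sd-efficient and Kelly-strategyproof, and \emph{(ii)} every \sd-efficient and Kelly-strategyproof SCF has a decisive group of at most 16 voters, however large the electorate is. Neither result assumes neutrality, and both hold when voters report at most three indifference classes. For these numbers of alternatives and voters, it follows that the impossibility theorem of Brandl, Brandt, Eberl, and Geist for randomized social choice holds without neutrality and with a much weaker notion of strategyproofness.
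\end{abstract}

\section{Introduction}

A voting rule should treat all voters alike, it should not waste opportunities to make everybody better off, and it should not reward lying. By the theorem of \citet{Gibb73} and \citet{Satt75}, a rule that always names a single winner cannot meet these demands when there are three or more alternatives. A classical response is to allow \emph{social choice functions (SCFs)} that return sets of winners and leave the final selection to chance or to a chairperson. Whether this helps depends on how voters compare sets. For optimistic and pessimistic voters, the negative conclusion largely survives \citep{DuSc00}.

The notion of strategyproofness due to \citet{Kell77} makes almost no assumption on such comparisons. It counts a lie as successful only if the liar cannot lose, and may gain, no matter how the final winner is selected from either set. Attractive SCFs satisfy this axiom when preferences are strict \citep{Bran15}. When preferences may contain ties, it is still satisfied by the Pareto rule \citep{Feld79}, so anonymity and Pareto-optimality alone cannot lead to an impossibility. Accordingly, the known negative results add a structural or majoritarian requirement, such as rationalizability \citep{Kell77,Barb77}, Condorcet-consistency \citep{Bran15}, or dependence on majority margins only \citep{BSS22}. \citet{BBL22} proved results of this kind for rank-based SCFs, for support-based SCFs, and for non-imposing SCFs that never choose Condorcet losers.

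If ties between winners are broken by lottery, however, Pareto-optimality is too weak a notion of efficiency. A lottery over Pareto-optimal alternatives can be worse than another lottery for all voters, whatever their utility functions are. The standard axiom that excludes this is \emph{\sd-efficiency}, also called ordinal or \emph{ex ante} efficiency \citep{BoMo01}. \citet[Remark~7]{BBL22} showed that \sd-efficiency is incompatible with Kelly-strategyproofness for rank-based and for support-based SCFs. They left open whether \emph{any} anonymous SCF satisfies both axioms.

Two computer-aided theorems come close to this question, but both rely on stronger incentive constraints. \citet{BSS22} showed that no anonymous and Pareto-optimal SCF is strategyproof with respect to Fishburn's set extension. \citet{BBEG18} showed that no anonymous and neutral randomized rule is \sd-efficient and weakly \sd-strategyproof, and they left open whether neutrality is needed. \citet{BrLe25} later found a proof of the latter theorem that can easily be checked by hand. Under Kelly's notion, almost all pairs of outcomes are incomparable and symmetry does not restrict probabilities in any useful way, so these arguments do not carry over.

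We settle the question of \citet{BBL22}. If there are at least seven alternatives and eight voters, no anonymous SCF is \sd-efficient and Kelly-strategyproof (Theorem~\ref{thm:anon}). We then remove anonymity. Every \sd-efficient and Kelly-strategyproof SCF for at least seven alternatives has a decisive group of at most 16 voters (Theorem~\ref{thm:main}). Whenever these voters agree on their favorite alternatives, only such alternatives are chosen, even if millions of other voters object. Thus, a conclusion in the spirit of the Gibbard--Satterthwaite theorem follows from efficiency and Kelly-strategyproofness alone. Both theorems transfer to randomized rules. Our method also gives a short proof, for at least six alternatives, of a strengthening of the computer-generated impossibility of \citet{BBPS21} for dichotomous preferences.

The proofs combine two ideas. First, there are profiles in which \sd-efficiency forces the SCF to drop one of two alternatives, each backed by a different group of voters. We call these profiles duels. We cannot predict who loses a given duel, but a counting argument shows that some group loses two duels that fit together. This group can then be overruled by a few others (Lemmas~\ref{lem:duel} to~\ref{lem:five}). Second, strategyproofness propagates this local weakness: a group whose complement is decisive can absorb any group that it overrules, and the complement stays decisive (Lemma~\ref{lem:absorb}). Repeated absorption leaves only a few voters in control.

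The results mark a sharp boundary in several respects. An anonymous SCF that satisfies both axioms exists if preferences are strict, if preferences are dichotomous, or if there are at most three voters. One also exists if a lie only counts as successful when all comparisons are strict. We do not claim that the numbers 7, 8, and 16 are optimal.

\section{The Model}

There is a set $N=\{1,\dots,n\}$ of voters and a set $A$ of $m$ alternatives. A \emph{group} is a non-empty subset of $N$. Each voter $i$ reports a complete and transitive \emph{preference relation} $\succsim_i$ on $A$, with strict part $\succ_i$ and indifference part $\sim_i$. A \emph{profile} $R$ consists of one relation per voter. We write $T_i(R)$ for the set of voter $i$'s most preferred alternatives in $R$ and call it her \emph{top set}. Her \emph{bottom set} is defined analogously. An SCF $f$ assigns a non-empty set $f(R)\subseteq A$ to every profile $R$.

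We specify a preference relation by listing its indifference classes from best to worst. The symbol $\rest$ stands for the class of all alternatives that are not listed elsewhere. For example, a voter who reports $(x,\rest,y)$ ranks $x$ first and $y$ last, and is indifferent between all other alternatives.

\subsection{Axioms for Social Choice Functions}

An SCF is \emph{anonymous} if permuting the voters never changes the choice set. It is \emph{neutral} if renaming the alternatives renames the choice set in the same way. An alternative $x$ \emph{Pareto-dominates} $y$ if all voters weakly prefer $x$ to $y$ and some voter does so strictly. An SCF is \emph{Pareto-optimal} if it never chooses a Pareto-dominated alternative.

A \emph{lottery} is a probability distribution over $A$. Voter $i$ \emph{weakly \sd-prefers} a lottery $p$ to a lottery $q$ if
\[
p(\{y\colon y\succsim_i x\})\ \ge\ q(\{y\colon y\succsim_i x\})\qquad\text{for all }x\in A,
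\]
and she does so \emph{strictly} if one of these inequalities is strict. The lottery $p$ \emph{\sd-dominates} $q$ if all voters weakly \sd-prefer $p$ to $q$ and some voter does so strictly. A lottery is \emph{\sd-efficient} if no lottery \sd-dominates it. An SCF $f$ is \emph{\sd-efficient} if, for every profile $R$, every lottery with support contained in $f(R)$ is \sd-efficient. Such an SCF is in particular Pareto-optimal.

It is equivalent to require that \emph{some} lottery $r$ with support exactly $f(R)$ is \sd-efficient \citep{ABB15}. Indeed, if $p$ \sd-dominates $q$ and $\supp(q)\subseteq\supp(r)$, then $r+\varepsilon(p-q)$ is a lottery that \sd-dominates $r$ for small $\varepsilon>0$.

\subsection{Strategyproofness}

Following \citet{Kell77}, voter $i$ \emph{prefers} a set $X$ to a set $Y$ if $x\succsim_i y$ for all $x\in X$ and $y\in Y$, and at least one of these comparisons is strict. An SCF $f$ is \emph{(Kelly-)strategyproof} if there are no profiles $R$ and $R'$ that differ only in the relation of one voter $i$ such that, according to her relation in $R$, voter $i$ prefers $f(R')$ to $f(R)$.

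We frequently use two consequences of strategyproofness that were isolated by \citet{BBL22}. We state them for groups of voters.
\begin{itemize}
\item[(SP1)] Let $f(R)\subseteq B$. If $R'$ differs from $R$ only in the relations of voters whose bottom set in $R$ is $B$, then $f(R')\subseteq B$.
\item[(SP2)] Let $f(R)\subseteq T$. If $R'$ differs from $R$ only in the relations of voters whose top set in $R'$ is $T$, then $f(R')\subseteq T$.
\end{itemize}
To verify them, change the relations one at a time and consider the first change after which the inclusion fails. In (SP1), this change is a manipulation. In (SP2), undoing it is a manipulation.

\subsection{Decisive, Negligible, and Overruled Groups of Voters}

A group $I$ is \emph{decisive} for $f$ if $f(R)\subseteq T$ whenever all voters in $I$ have the same top set $T$ in $R$. \citet{BBL22} require this only if the voters in $I$ report identical relations. By (SP2), the two definitions agree for strategyproof SCFs. We call a group $I$ \emph{negligible} if $I\neq N$ and $N\setminus I$ is decisive. A voter $i$ is a \emph{nominator} if $f(R)\cap T_i(R)\neq\emptyset$ for all profiles $R$.

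The next notion is tailored to our proofs. For disjoint groups $J$ and $U$, we say that $J$ \emph{overrules} $U$ if there are a profile $P$ and distinct alternatives $b$, $d$, and $t$ such that
\begin{itemize}
\item[(O1)] $f(P)=\{d\}$,
\item[(O2)] every voter in $U$ top-ranks $t$ but not $d$, and
\item[(O3)] every voter outside $J\cup U$ top-ranks $t$ but not $b$, and the top sets of these voters form a chain under inclusion.
\end{itemize}
Thus, $d$ wins although all voters outside $J$ top-rank $t$ and those in $U$ strictly prefer $t$ to $d$. If $J$ overrules $U$, then so does every superset of $J$ that is disjoint from $U$.

\section{Results}

Both theorems rest on the same four lemmas. The first two need only Pareto-optimality and explain how negligible groups arise and grow. The other two use \sd-efficiency to find overruled groups.

The first lemma is a variant of Lemma~1 of \citet{BBL22}, which in turn resembles the expansion of decisiveness in proofs of the theorem of \citet{Arro51}. We include a short version of their argument because we want to use only relations with at most three indifference classes.

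\begin{lemma}\label{lem:neg}
Let $f$ be a Pareto-optimal and strategyproof SCF for $m\ge3$ alternatives. If $f(R)=\{x\}$ and there is an alternative $y$ such that all voters of a group $I$ top-rank $y$ but not $x$ in $R$, then $I$ is negligible.
\end{lemma}

\begin{proof}
The set $D=N\setminus I$ is non-empty, since otherwise $y$ Pareto-dominates $x$. Say that $D$ \emph{enforces} an alternative $a$ if the choice set is $\{a\}$ whenever all voters in $D$ have top set $\{a\}$.

\medskip\noindent\textbf{Step 1: $D$ enforces $x$.}
Starting from $R$, let the voters in $D$ switch to $(x,y,\rest)$. By (SP2), the choice set remains $\{x\}$. Next, let the voters in $I$ switch to $(y,\rest,x)$ one at a time. In all profiles of this sequence, $y$ Pareto-dominates every alternative other than $x$ and $y$, so the choice set is a subset of $\{x,y\}$. Each voter who switches strictly prefers $y$ to $x$, so the first switch that brings in $y$ would be a manipulation. Hence, the choice set is still $\{x\}$ at the end. Now (SP2) lets the voters in $D$ adopt arbitrary relations with top set $\{x\}$, and then (SP1) lets the voters in $I$ adopt arbitrary relations, without changing the choice set.

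\medskip\noindent\textbf{Step 2: $D$ enforces every alternative.}
Let $a\neq x$ and pick $z\notin\{a,x\}$. If the voters in $I$ report $(z,a,\rest)$ and those in $D$ report $(x,\rest)$, the choice set is $\{x\}$ by Step~1. Let the voters in $D$ switch to $(\{a,x\},\rest)$. By (SP2), the new choice set is a subset of $\{a,x\}$. It equals $\{a\}$ because $a$ now Pareto-dominates $x$. All voters in $I$ top-rank $z$ but not $a$, so Step~1 applies to this profile and shows that $D$ enforces $a$.

\medskip\noindent\textbf{Step 3: $D$ is decisive.}
Suppose that all voters in $D$ have top set $T$ in a profile $R'$, and pick $a\in T$. If they report $(a,\rest)$ instead, the choice set is $\{a\}\subseteq T$. Hence, $f(R')\subseteq T$ by (SP2).
\end{proof}

The second lemma shows that a negligible group can absorb every group that it overrules. Its proof exploits voters who are indifferent between the current winner and a rival, as do the impossibility proofs of \citet{Bran15} and \citet[Theorem~3]{BBL22}.

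\begin{lemma}\label{lem:absorb}
Let $f$ be a Pareto-optimal and strategyproof SCF for $m\ge 3$ alternatives, and suppose that $J$ overrules $U$. Then:
\begin{itemize}
\item[(i)] $U$ is negligible.
\item[(ii)] If $O$ is a negligible group with $J\subseteq O$ and $O\cap U=\emptyset$, then $O\cup U$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$, $b$, $d$, and $t$ satisfy (O1) to (O3). Claim (i) follows by applying Lemma~\ref{lem:neg} to $P$. For (ii), let $\Delta=N\setminus(O\cup U)$, which may be empty. Condition (O3) applies to all voters in $\Delta$. We show that $f$ chooses $\{d\}$ in each of the following profiles.
\begin{center}
\begin{tabular}{cccc}
\toprule
 & $O$ & $U$ & $\Delta$\\
\midrule
$P^1$ & $(d,t,\rest)$ & as in $P$ & as in $P$\\
$P^2$ & $(d,t,\rest)$ & $(t,\rest,d)$ & as in $P$\\
$P^3$ & $(b,d,\rest)$ & $(t,\rest,d)$ & as in $P$\\
$P^4$ & $(b,d,\rest)$ & $(b,d,\rest)$ & as in $P$\\
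\bottomrule
\end{tabular}
\end{center}

\noindent\textbf{Step 1: $f(P^1)=f(P^2)=\{d\}$.}
For $P^1$, this follows from (O1) and (SP2). Move from $P^1$ to $P^2$ one voter at a time. Throughout, all voters outside $O$ top-rank $t$, and the voters in $O$ strictly prefer $t$ to every alternative other than $d$ and $t$. By Pareto-optimality, the choice set is always a subset of $\{d,t\}$. Each voter who switches strictly prefers $t$ to $d$ by (O2), so strategyproofness keeps $t$ out.

\medskip\noindent\textbf{Step 2: If $R$ agrees with $P^2$ on $N\setminus O$, then $b\notin f(R)$.}
First, replace the relations of the voters in $\Delta$ in $R$ by $(t,\rest)$. Then all voters of the decisive group $N\setminus O$ have top set $\{t\}$, so the choice set is $\{t\}$. Now restore the relations of the voters in $\Delta$ one at a time, in order of increasing top sets. These top sets form a chain and contain $t$. By induction and (SP2), the choice set is therefore always contained in the top set of the voter who was restored last. None of these top sets contains $b$, and $b\ne t$. Hence, $b\notin f(R)$.

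\medskip\noindent\textbf{Step 3: $f(P^3)=f(P^4)=\{d\}$.}
Move from $P^2$ to $P^3$ one voter at a time, and suppose that the choice set changes from $\{d\}$ to some $X\neq\{d\}$. By Step~2, $b\notin X$. A voter with the relation $(b,d,\rest)$ thus prefers $\{d\}$ to $X$ and can manipulate by undoing the change. Hence, $f(P^3)=\{d\}$. The voters in $U$ have bottom set $\{d\}$ in $P^3$, so (SP1) gives $f(P^4)=\{d\}$.

\medskip
In $P^4$, all voters in $O\cup U$ top-rank $b$ but not $d$. By Lemma~\ref{lem:neg}, $O\cup U$ is negligible.
\end{proof}

We now construct overruled groups. Assume that $m\ge7$. Fix a set $C$ of five alternatives and two further alternatives $b$ and $d$, and let $E=C\cup\{d\}$. An \emph{edge} is a two-element subset of $C$. For every edge $S$, we use the relations
\[
\sigma(S)=(S,\,d,\,\rest),\qquad \omega(S)=(E\setminus S,\,\rest),\qquad \nu=(E,\,\rest).
\]
Informally, a voter who reports $\sigma(S)$ supports $S$, and a voter who reports $\omega(S)$ opposes $S$.

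Suppose that we are given pairwise disjoint groups, called \emph{players}, which are divided into two \emph{teams}. A \emph{bid} is a pair $(U,S)$ of a player and an edge. Two bids $(U,S)$ and $(V,S')$ \emph{meet in a duel at $c$} if $U$ and $V$ belong to different teams and $S\cap S'=\{c\}$. The profile of this duel, in which each of the two players is opposed by its own teammates, is defined as follows.
\begin{center}
\begin{tabular}{cccccc}
\toprule
 & $U$ & teammates of $U$ & $V$ & teammates of $V$ & all other voters\\
\midrule
$Q(U,S;V,S')$ & $\sigma(S)$ & $\omega(S)$ & $\sigma(S')$ & $\omega(S')$ & $\nu$\\
\bottomrule
\end{tabular}
\end{center}
The order of the two bids does not matter. We say that $(U,S)$ \emph{loses to} $(V,S')$ if
\[
f(Q(U,S;V,S'))\subseteq S'\cup\{d\}.
\]
The inefficiency behind the next lemma follows a well-known pattern with four voters and four alternatives \citep[see, e.g.,][]{BBEG18,BBPS21}.

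\begin{lemma}\label{lem:duel}
If $f$ is \sd-efficient, then in every duel at least one of the two bids loses to the other.
\end{lemma}

\begin{proof}
Let $Q=Q(U,S;V,S')$, $S=\{c,x\}$, and $S'=\{c,x'\}$. The voters in $U\cup V$ strictly prefer $d$ to every alternative outside $\{c,d,x,x'\}$, and all other voters top-rank $d$. Hence, $f(Q)\subseteq\{c,d,x,x'\}$ by Pareto-optimality. Moreover, the relations in $Q$ compare these four alternatives as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$\sigma(S)$ & $\omega(S)$ & $\sigma(S')$ & $\omega(S')$ & $\nu$\\
\midrule
$c\sim x$ & $c\sim x$ & $c\sim x'$ & $c\sim x'$ & $c\sim x$\\
$d\succ x'$ & $d\sim x'$ & $d\succ x$ & $d\sim x$ & $d\sim x'$\\
\bottomrule
\end{tabular}
\end{center}
Thus, $\frac12c+\frac12d$ \sd-dominates $\frac12x+\frac12x'$. It follows that $x\notin f(Q)$, in which case $(U,S)$ loses, or $x'\notin f(Q)$, in which case $(V,S')$ loses.
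\end{proof}

A single loss costs a player only one of its two favorite alternatives. Two suitable losses cost it both.

\begin{lemma}\label{lem:two}
Let $f$ be Pareto-optimal and strategyproof, let $t,x,y,z\in C$ be distinct, and let $V$ and $W$ be distinct players of the team that does not contain $U$. If $(U,\{t,y\})$ loses to both $(V,\{y,x\})$ and $(W,\{t,z\})$, then the union of $V$ and the teammates of $U$ overrules $U$.
\end{lemma}

\begin{proof}
Write $T=\{t,y\}$, $S'=\{y,x\}$, and $S''=\{t,z\}$, and note that $S'\cap S''=\emptyset$. Consider the two duel profiles $Q'=Q(U,T;V,S')$ and $Q''=Q(U,T;W,S'')$ together with a third profile $P$. In all three, the voters who belong to no player report $\nu$.
\begin{center}
\begin{tabular}{cccccc}
\toprule
 & $U$ & teammates of $U$ & $V$ & $W$ & other teammates of $V$\\
\midrule
$Q'$ & $\sigma(T)$ & $\omega(T)$ & $\sigma(S')$ & $\omega(S')$ & $\omega(S')$\\
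$Q''$ & $\sigma(T)$ & $\omega(T)$ & $\omega(S'')$ & $\sigma(S'')$ & $\omega(S'')$\\
$P$ & $\sigma(T)$ & $\omega(T)$ & $\omega(S'')$ & $\omega(S')$ & $\omega(S')$\\
\bottomrule
\end{tabular}
\end{center}
By assumption, $f(Q')\subseteq S'\cup\{d\}\subseteq E\setminus S''$. The profile $P$ differs from $Q'$ only in the relations of voters whose top set in $P$ is $E\setminus S''$. Hence, $f(P)\subseteq E\setminus S''$ by (SP2), and so $t\notin f(P)$.

Likewise, $f(Q'')\subseteq S''\cup\{d\}\subseteq E\setminus S'$, and $P$ differs from $Q''$ only in the relations of voters whose top set in $P$ is $E\setminus S'$. Hence, $f(P)\subseteq E\setminus S'$, and so $y\notin f(P)$.

Every alternative outside $T\cup\{d\}$ is Pareto-dominated by $d$ in $P$. Therefore $f(P)=\{d\}$, which is (O1). The voters in $U$ top-rank $t$ but not $d$, which is (O2). Finally, every voter who belongs neither to $V$ nor to the team of $U$ has top set $E\setminus S'$ or $E$. These sets are nested, and both contain $t$ but not $b$, which is (O3).
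\end{proof}

\subsection{Anonymous SCFs}

For an anonymous SCF and suitably chosen players, the result of a duel depends only on the two edges. The two losses required by Lemma~\ref{lem:two} can then be found by the pigeonhole principle.

\begin{theorem}\label{thm:anon}
No anonymous SCF satisfies \sd-efficiency and strategyproofness if $m\ge7$ and $n\ge8$.
\end{theorem}

\begin{proof}
Suppose that $f$ is such an SCF.

\medskip\noindent\textbf{Claim 1: For $k\in\{1,2\}$, some group of $2k$ voters overrules a group of $k$ voters.}

Since $n\ge8$, we can choose four disjoint players $U,U',V,W$ with $k$ voters each. Let the teams be $\{U,U'\}$ and $\{V,W\}$. In every duel with edges $S$ and $S'$, each of the relations $\sigma(S)$, $\omega(S)$, $\sigma(S')$, and $\omega(S')$ is reported by $k$ voters, and all other voters report $\nu$. By anonymity, the choice set depends only on the unordered pair $\{S,S'\}$. Say that $S$ \emph{yields to} $S'$ if this choice set is contained in $S'\cup\{d\}$. By Lemma~\ref{lem:duel}, of any two edges with exactly one common endpoint, at least one yields to the other.

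We now consider only the six edges of a complete bipartite graph $K_{2,3}$ with vertex set $C$. Call such an edge \emph{unbeaten} at one of its endpoints if it yields to no other edge of the graph at this endpoint. At each of the five vertices, at most one edge is unbeaten. Hence, some edge $\{t,y\}$ is unbeaten at neither endpoint. It yields to an edge $\{y,x\}$ with $x\ne t$ and to an edge $\{t,z\}$ with $z\ne y$. Moreover, $x\neq z$ because the graph has no triangles. Thus, $(U,\{t,y\})$ loses to $(V,\{y,x\})$ and to $(W,\{t,z\})$. By Lemma~\ref{lem:two}, $U'\cup V$ overrules $U$.

\medskip\noindent\textbf{Claim 2: Every group with at least two voters is negligible.}

Claim~1 for $k=2$ and Lemma~\ref{lem:absorb}(i) show that some group of two voters is negligible. By anonymity, all such groups are. Claim~1 for $k=1$ and anonymity show that any two voters overrule any third voter. By Lemma~\ref{lem:absorb}(ii), a negligible group with at least two voters thus remains negligible when a further voter is added. The claim follows by induction.

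\medskip
Claim~2 makes $N$ negligible, which is impossible by definition.
\end{proof}

\begin{remark}
None of the three axioms can be dropped. The Pareto rule is anonymous and strategyproof. A serial dictatorship, in which the voters in a fixed order successively keep only their favorites among the remaining alternatives, is \sd-efficient and strategyproof. Borda's rule is anonymous, and it is \sd-efficient because it maximizes a sum of utility functions that represent the voters' preferences. A lower bound on $n$ is also necessary, since Proposition~\ref{prop:nash} in the appendix gives an SCF that satisfies all three axioms for $n\le3$ and every $m$.
\end{remark}

\begin{remark}\label{rem:neutral}
If $f$ is also neutral, Theorem~\ref{thm:anon} holds for $m\ge5$. In this case, let $C=\{t,x,y\}$ consist of only three alternatives. In the setting of Claim~1, exchanging the two alternatives that belong to exactly one edge of a duel merely permutes the voters. Both alternatives are therefore dropped, and a duel at $c$ has a choice set contained in $\{c,d\}$. The proof of Lemma~\ref{lem:two} then works with $z=x$, because $f(Q')\subseteq\{y,d\}=E\setminus S''$ and $f(Q'')\subseteq\{t,d\}=E\setminus S'$.
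\end{remark}

\begin{remark}\label{rem:domain}
Our proofs only need relations with two or three indifference classes, and no voter has to be completely indifferent. Hence, Theorem~\ref{thm:anon} and Theorem~\ref{thm:main} below also hold for SCFs that only accept relations with at most three classes. Three is optimal: for at most two classes, approval voting is anonymous, \sd-efficient, and strategyproof \citep{BrFi78,BMS05}. Ties are needed as well. For strict preferences, the SCF that returns all alternatives that are top-ranked by some voter satisfies the three axioms.
\end{remark}

\begin{remark}
One could weaken strategyproofness by counting a lie as successful only if every new winner is \emph{strictly} better than every old winner. The impossibility then disappears for all $m$ and $n$ (Proposition~\ref{prop:nash}).
\end{remark}

\subsection{Non-Anonymous SCFs}

Without anonymity, the result of a duel may depend on the players as well as on the edges. The next lemma shows that five players are enough to produce the two losses nonetheless.

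\begin{lemma}\label{lem:five}
Let $f$ be an \sd-efficient and strategyproof SCF for $m\ge7$ alternatives. Among any five pairwise disjoint groups, one is overruled by the union of the other four.
\end{lemma}

\begin{proof}
Use the five groups as players, and divide them into a team $\mathcal X$ of two players and a team $\mathcal Y$ of three players. We consider all ten edges. By Lemma~\ref{lem:duel}, we can select in every duel one bid that loses to the other. In this proof, we call the selected bid the loser and the other bid the winner of the duel. It suffices to find a bid with two losses as in Lemma~\ref{lem:two}. Assume for contradiction that there is none.

Consider a bid $(U,\{t,y\})$, and let $\ell\in\{2,3\}$ be the number of players in the opposing team. This bid takes part in $3\ell$ duels at $y$, namely against the bids $(V,\{y,x\})$ where $V$ is an opposing player and $x\in C\setminus\{t,y\}$. Similarly, it takes part in $3\ell$ duels at $t$. We call its duels against $(V,\{y,x\})$ and $(W,\{t,z\})$ \emph{linked} if $V\neq W$ and $x\ne z$. Our assumption says that no bid loses two linked duels.

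\medskip\noindent\textbf{Step 1: Every bid loses exactly one of any two linked duels.}

Each of the $6\ell$ duels of a bid is linked to exactly $2(\ell-1)$ others, so the bid has $3\ell\cdot2(\ell-1)$ linked pairs. If it loses $L$ duels, then $L\cdot2(\ell-1)$ of these pairs contain a loss, because no pair contains two. Hence, $L\le3\ell$, with equality only if every linked pair contains a loss. In particular, no bid loses more than half of its duels. On the other hand, every duel has one loser and one winner, so the total number of losses equals the total number of wins. Equality must therefore hold for every bid.

\medskip\noindent\textbf{Step 2: A bid of a player in $\mathcal X$ wins all duels at one endpoint of its edge and loses all duels at the other.}

By Step~1, a bid has the same result in two duels that are linked to a common third duel. Let $U\in\mathcal X$, and consider the duels of $(U,\{t,y\})$ against $(V,\{y,x\})$ and $(V',\{y,x'\})$. Since $|\mathcal Y|=3$ and $|C|=5$, there are $W\in\mathcal Y\setminus\{V,V'\}$ and $z\in C\setminus\{t,y,x,x'\}$. Both duels are linked to the duel against $(W,\{t,z\})$. So the bid has the same result in all duels at $y$. The same holds at $t$, and the two results differ by Step~1.

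\medskip\noindent\textbf{Step 3: For $U\in\mathcal X$ and $y\in C$, all bids of $U$ whose edge contains $y$ have the same result at $y$.}

Consider two such bids $(U,\{y,x\})$ and $(U,\{y,x'\})$ with $x\neq x'$. Write $C=\{y,x,x',t,z\}$, let $U'$ be the teammate of $U$, and pick $V\in\mathcal Y$. The duels of $(V,\{t,y\})$ against the two bids are both linked to its duel against $(U',\{t,z\})$. Hence, $(V,\{t,y\})$ has the same result against both bids. By Step~2, this determines the results of the two bids in all their duels at $y$.

\medskip
Fix $U\in\mathcal X$. By Step~3, we can color each $y\in C$ according to whether the bids of $U$ win or lose at $y$. By Step~2, the two endpoints of every edge receive different colors. This is a proper coloring of the complete graph on five vertices with two colors, a contradiction.
\end{proof}

Lemma~\ref{lem:five} will be used twice. Applied to single voters, it shows that every group can be absorbed by at most four of its members. Applied to five such sets of members, it shows that one of them is negligible.

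\begin{theorem}\label{thm:main}
If $m\ge7$, every SCF that satisfies \sd-efficiency and strategyproofness has a decisive group of at most $16$ voters.
\end{theorem}

\begin{proof}
Let $f$ be such an SCF. The group $N$ is decisive by Pareto-optimality, so we may assume that $n\ge17$. A \emph{core} of a group $M$ is a group $K\subseteq M$ with $|K|\le4$ such that, if $K$ is negligible, then so is $M$.

\medskip\noindent\textbf{Claim: Every group has a core.}

We use induction on $|M|$. If $|M|\le4$, then $M$ is its own core. Otherwise, apply Lemma~\ref{lem:five} to five single voters of $M$. One of them, say $u$, is overruled by a subset of $M\setminus\{u\}$. By Lemma~\ref{lem:absorb}(ii), $M$ is negligible if $M\setminus\{u\}$ is. Hence, every core of $M\setminus\{u\}$ is a core of $M$.

\medskip
Now let $M_1=N$. For $s=1,\dots,5$, let $K_s$ be a core of $M_s$ and put $M_{s+1}=M_s\setminus K_s$. Since $n\ge17$, the sets $M_1,\dots,M_5$ are non-empty, so $K_1,\dots,K_5$ are well-defined and pairwise disjoint groups. By Lemma~\ref{lem:five} and Lemma~\ref{lem:absorb}(i), some $K_s$ is negligible. Then $M_s$ is negligible, which means that
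\[
N\setminus M_s=K_1\cup\dots\cup K_{s-1}
\]
is decisive. This group has at most $16$ voters.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} cannot be strengthened to a dictatorship theorem. For three voters, the SCF in Proposition~\ref{prop:nash} has no decisive group other than $N$. The best possible constant therefore lies between $3$ and $16$. Pareto-optimality does not suffice for any constant, because $N$ is the only decisive group of the Pareto rule.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also rules out fairness conditions that are far weaker than anonymity. Suppose that $f$ is invariant under a transitive group of permutations of the voters, as in the equitable rules of \citet{BHJTY21}. Their counting argument applies here. If $I$ is decisive, $|I|\le16$, and $\pi$ is drawn uniformly from this permutation group, then $|I\cap\pi(I)|$ has expectation $|I|^2/n$. For $n>256$, this yields two disjoint decisive groups, which is impossible. So no such SCF is \sd-efficient and strategyproof if $m\ge7$ and $n>256$.
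\end{remark}

\section{Consequences for Randomized Social Choice}

A \emph{social decision scheme (SDS)} assigns a lottery to every profile. It is \emph{\sd-efficient} if it only returns \sd-efficient lotteries. It is \emph{weakly \sd-strategyproof} if no voter can misreport and obtain a lottery that she strictly \sd-prefers. It is \emph{\dd-strategyproof} if the SCF that returns the support of the chosen lottery is strategyproof in the sense of Kelly \citep{Bran17,BBL22}. A voter who prefers $\supp(p)$ to $\supp(q)$ strictly \sd-prefers $p$ to $q$. Hence, \dd-strategyproofness is implied by weak \sd-strategyproofness, and thus also by the strategyproofness notion of \citet{Gibb77}. Unlike these axioms, it places no restriction on the size of positive probabilities.

The supports of an anonymous SDS form an anonymous SCF, and the supports of an \sd-efficient SDS form an \sd-efficient SCF. Our theorems therefore have the following consequences.

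\begin{corollary}\label{cor:anon}
No anonymous SDS satisfies \sd-efficiency and \dd-strategyproofness if $m\ge7$ and $n\ge8$.
\end{corollary}

\begin{corollary}\label{cor:main}
Let $m\ge7$. For every SDS that satisfies \sd-efficiency and \dd-strategyproofness, there is a group of at most $16$ voters such that, whenever all its members have the same top set, this set receives probability $1$.
\end{corollary}

For $m\ge7$ and $n\ge8$, Corollary~\ref{cor:anon} strengthens the theorem of \citet{BBEG18} in two ways: it drops neutrality, and it replaces weak \sd-strategyproofness by \dd-strategyproofness. Their theorem needs only four alternatives and four voters, so it is not subsumed for small $m$ and $n$.

Our duels also apply to \emph{dichotomous} preferences, i.e., relations with at most two indifference classes. In this setting, an SDS satisfies \emph{positive share} if every voter's top set always receives positive probability. \citet{BMS05} conjectured that positive share is incompatible with \sd-efficiency and strategyproofness, where the latter means that no voter can increase the probability of her top set by lying. \citet{BBPS21} confirmed this for $m\ge4$ and $n\ge6$ with a SAT solver. With two more alternatives, \dd-strategyproofness is enough.

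\begin{corollary}\label{cor:dich}
No SDS for dichotomous preferences satisfies \sd-efficiency, \dd-strategyproofness, and positive share if $m\ge6$ and $n\ge6$.
\end{corollary}

\begin{proof}
Let $f$ return the support of an \sd-efficient and \dd-strategyproof SDS. Choose $C$, $d$, and $E$ as before; the alternative $b$ is not needed. Use five single voters as players, keep $\omega(S)=(E\setminus S,\rest)$, and redefine $\sigma(S)=(S,\rest)$ and $\nu=(d,\rest)$. All these relations are dichotomous, and at least one voter reports $\nu$ in every duel.

Lemma~\ref{lem:duel} remains valid. In the notation of its proof, all voters weakly prefer $d$ to the alternatives outside $\{c,d,x,x'\}$ and weakly \sd-prefer $\frac12c+\frac12d$ to $\frac12x+\frac12x'$, and both comparisons are strict for $\nu$. The counting argument in the proof of Lemma~\ref{lem:five} uses nothing else about $f$. It thus yields a bid $(U,T)$ with two losses as in Lemma~\ref{lem:two}. The two applications of (SP2) in the proof of that lemma show that $f(P)\cap T=\emptyset$. Since $T$ is the top set in $P$ of the voter in $U$, positive share is violated.
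\end{proof}

\section{Conclusion}

We have shown that Kelly-strategyproofness and \sd-efficiency are incompatible with the equal treatment of voters, which answers the question of \citet{BBL22}. In fact, the two axioms hand control to at most 16 voters in every electorate. The earlier results of these authors suggest that strategyproof SCFs protect themselves against manipulation by returning many alternatives. Our results show that this protection fails once the choice set has to be efficient as a whole, rather than one alternative at a time. Apart from Pareto-optimality, the proofs use efficiency only to compare two fair coin flips, and they use no information about lotteries other than their supports.

The remaining questions concern small parameters. Our arguments do not decide whether an anonymous, \sd-efficient, and strategyproof SCF exists for four to seven voters, or, without neutrality, for four to six alternatives. It would also be interesting to know whether the constant 16 in Theorem~\ref{thm:main} can be lowered to 3.

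\appendix

\section{An Example for the Tightness of the Results}

We refine the Nash product rule, which was studied for dichotomous preferences by \citet{BMS05}. Given a profile $R$, let $L_1(R)$ be the set of lotteries $p$ that maximize $\prod_{i\in N}p(T_i(R))$. Let $u_i(x)=-|\{y\in A\colon y\succ_i x\}|$, and let $L_2(R)$ be the set of lotteries in $L_1(R)$ that maximize $\sum_{i\in N}\sum_{x\in A}p(x)u_i(x)$. The SCF $f^{\mathrm{Nash}}$ returns the union of the supports of the lotteries in $L_2(R)$.

\begin{proposition}\label{prop:nash}
For all $m$ and $n$, the SCF $f^{\mathrm{Nash}}$ is anonymous, neutral, and \sd-efficient, and every voter is a nominator. In particular, no voter can misreport so that every new winner is strictly better for her than every old winner. If $n\le3$, then $f^{\mathrm{Nash}}$ is strategyproof.
\end{proposition}

\begin{proof}
Write $f=f^{\mathrm{Nash}}$. Anonymity and neutrality are immediate. The uniform lottery has a positive product, so every lottery in $L_1(R)$ gives positive probability to every top set. Hence, every voter is a nominator, and no alternative is strictly better for her than all alternatives in $f(R)$.

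The logarithm of the product is concave, so $L_1(R)$ and $L_2(R)$ are non-empty, compact, and convex. In particular, some $p\in L_2(R)$ has support $f(R)$. If a lottery $q$ \sd-dominates $p$, then $q(T_i(R))\ge p(T_i(R))$ for all $i$, so $q\in L_1(R)$. Moreover, $q$ has a strictly larger utility sum than $p$, which contradicts $p\in L_2(R)$. Thus, $f$ is \sd-efficient.

Now let $n\le3$, let $R'$ differ from $R$ only in the relation of voter~1, and write $T_i=T_i(R)$. Since $f(R)$ meets $T_1$, voter~1 can prefer $f(R')$ to $f(R)$ only if $f(R')\subseteq T_1$ and $f(R)\not\subseteq T_1$. We assume that $f(R')\subseteq T_1$ and show that $f(R)\subseteq T_1$. This is clear if all top sets in $R$ have a common element, because the maximal product is then $1$. Such an element exists if $n=1$. It also exists if $n=2$, since $f(R')$ meets $T_2$. For $n=3$, we distinguish two cases.

\medskip\noindent\textbf{Case 1: $T_2\cap T_3\neq\emptyset$.}
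Let $p\in L_2(R')$ and $x\in T_2\cap T_3$. If $p(T_2\cap T_3)=0$, then $p(T_2)+p(T_3)\le1$. Moving from $p$ towards the degenerate lottery on $x$ then changes the logarithm of the product for $R'$ at a rate of at least
\[
\frac1{p(T_2)}+\frac1{p(T_3)}-3\ \ge\ 1,
\]
which contradicts $p\in L_1(R')$. Hence, $f(R')$ meets $T_2\cap T_3$, and the three top sets in $R$ have a common element.

\medskip\noindent\textbf{Case 2: $T_2\cap T_3=\emptyset$.}
Since voters 2 and 3 are nominators, $f(R')$ contains alternatives $x\in T_1\cap T_2$ and $y\in T_1\cap T_3$. In $R$, the lottery $\frac12x+\frac12y$ has product $\frac14$, whereas every lottery $p$ has a product of at most $\frac14p(T_1)$. Thus, $p(T_1)=1$ for all $p\in L_1(R)$, and so $f(R)\subseteq T_1$.
\end{proof}

\end{document}
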